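\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\per}{\operatorname{per}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{con}{Conjecture}

\title{Positive permanents and plexes in latin hypercubes of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multidimensional matrix is polystochastic if it is nonnegative and all its line sums equal $1$. Taranenko conjectured that such a matrix has a positive permanent whenever its order is odd or its dimension is even. The case of $(0,1)$-matrices is Wanless's conjecture on transversals in latin hypercubes.

We prove Taranenko's conjecture for every order and all sufficiently large dimensions under the additional assumption that no entry exceeds $1/3$. In fact, a positive proportion of all diagonals are then positive. It follows that for all $n$ and $k\geq 3$, every latin hypercube of order $n$ and large dimension $d$ has a $k$-plex, unless $k$ is odd and both $n$ and $d$ are even. This exception is necessary.
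\end{abstract}

\section{Introduction}

A \textit{latin hypercube} of dimension $d$ and order $n$ is an $n\times\cdots\times n$ array with $d$ indices in which each of $n$ symbols occurs once in every line. A \textit{$k$-plex} is a set of $kn$ cells that has $k$ cells in each hyperplane and contains each symbol $k$ times. A $1$-plex is called a \textit{transversal}.

If $n$ and $d$ are even and $k$ is odd, then the Cayley table of the iterated group $\mathbb{Z}_n$ has no $k$-plex. In all other cases we call $k$ \textit{admissible} for $n$ and $d$. For latin squares, Ryser conjectured that a transversal exists when the order is odd, and Rodney conjectured that a $2$-plex always exists (see the survey~\cite{W}). Wanless extended the first conjecture to all dimensions.

\begin{con}[\cite{W}]\label{conW}
A latin hypercube has a transversal unless its order and dimension are both even.
\end{con}

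A latin hypercube of dimension $d$ is the same thing as a polystochastic $(0,1)$-matrix of dimension $d+1$, and its transversals are counted by the permanent of this matrix. Taranenko proposed that the entries need not be integers.

\begin{con}[\cite{T16}]\label{conT}
A polystochastic matrix has a positive permanent if its order is odd or its dimension is even.
\end{con}

Conjecture~\ref{conT} is known for orders at most $4$~\cite{T16,PPTV}, and Conjecture~\ref{conW} is also known for order $5$~\cite{PPV}. For large orders, Montgomery~\cite{Mo} found a partial transversal of size $n-1$ in every latin square, and Hou and Zhang~\cite{HZ} partitioned almost every latin hypercube of a fixed dimension into transversals. For an arbitrary fixed order and growing dimension, Taranenko~\cite{T18,T21} counted transversals and plexes asymptotically in iterated quasigroups. Her method uses powers of a transition matrix, so it depends on the hypercube being a composition of binary operations.

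In this paper we work in the same regime, with no assumption on how the matrix is built. Our main result is the following.

\begin{theorem}\label{main}
For every $n\geq 3$ there are $d_0$ and $c>0$ with the following property. Let $M$ be a polystochastic matrix of order $n$ and dimension $d\geq d_0$ whose entries are at most $1/3$. Assume that one of the following holds:
\begin{itemize}
\item $n$ is odd or $d$ is even;
\item $n$ is a power of $2$;
\item $n$ is even, and in every direction the hyperplanes with numbers $2j-1$ and $2j$ are equal for all $j$.
\end{itemize}
Then $\per M\geq c\cdot n!^{\,d-1}$.
\end{theorem}

The total number of diagonals is $n!^{\,d-1}$, so the bound is optimal up to the constant. If neither of the first two conditions holds, then some matrix with entries at most $1/3$ has zero permanent (Example~1).

The theorem settles the existence of $k$-plexes in large dimension for every order and every fixed $k\geq3$.

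\begin{theorem}\label{plex}
Let $n\geq 2$.
\begin{enumerate}
\item There are $d_0$ and $\varepsilon>0$ such that every latin hypercube of order $n$ and dimension $d\geq d_0$ has a $k$-plex for each admissible $k$ with $3\leq k\leq\varepsilon n^{d-1}$.
\item For each $k\geq3$ there is $c>0$ such that, for all large $d$ for which $k$ is admissible, every latin hypercube of order $n$ and dimension $d$ has at least $c\left((kn)!/k!^{\,n}\right)^d$ different $k$-plexes.
\end{enumerate}
\end{theorem}

It also gives a coarse form of Conjecture~\ref{conW} for all hypercubes. Together with~\cite{T21}, this yields the conjecture itself for compositions of an arbitrary quasigroup with a long iteration of a suitable group, for instance of any nonabelian group of odd order.

\begin{theorem}\label{coarse}
For every $n$ there is $d_0$ such that the following hold.
\begin{enumerate}
\item Let $Q$ be a latin hypercube of order $n$ and dimension $d\geq d_0$, where $n$ or $d$ is odd. For every partition of the symbols into classes of size at least $3$, some diagonal of $Q$ has exactly $|C|$ entries from each class $C$.
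\item Let $G$ be a group of order $n$ whose commutator subgroup has order at least $3$, and let $f$ be any $k$-ary quasigroup on $G$. If $m\geq d_0$ and $n$ or $k+m$ is odd, then the quasigroup $f(x_1,\ldots,x_k)\,y_1\cdots y_m$ has a transversal.
\end{enumerate}
\end{theorem}

We do not prove Conjectures~\ref{conW} and~\ref{conT} in full. Entries larger than $1/3$, and hence $k$-plexes with $k\leq2$, remain out of reach, and our constants are not explicit.

The proof has two parts. In Section~\ref{limit} we use the inverse theorem of Bhangale, Khot, Liu, and Minzer~\cite{BKLM} to reduce the problem to finding a diagonal with a prescribed sum in a compact abelian group. This group plays the role that $G/G'$ plays in~\cite{T21}. The resulting problem resembles the Erd\H{o}s--Ginzburg--Ziv theorem, and we solve it in Section~\ref{sums}. As is customary for such problems, we collect disjoint local choices and apply Kneser's theorem. The main difficulty is the case when the choices are too few to produce the whole group. We handle it by a procedure that uses the line sums to reach the one sum that we need.

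\section{Main definitions and preliminaries}

Put $\I_n=\{1,\ldots,n\}$. A matrix of order $n$ and dimension $d$ is a function $M$ on the set $\I_n^d$ of \textit{cells}. A \textit{line} is obtained by fixing all coordinates but one, and a \textit{hyperplane} by fixing one coordinate. Two cells are \textit{disjoint} if they differ in every coordinate. A \textit{diagonal} is a set of $n$ pairwise disjoint cells, which we call its \textit{points}. The \textit{permanent} $\per M$ is the sum over all diagonals of the product of their entries.

A random diagonal $(x^1,\ldots,x^n)$ is obtained by choosing the permutations $(x^1_i,\ldots,x^n_i)$ uniformly and independently for $i=1,\ldots,d$. Thus
$$\per M=n!^{\,d-1}\,\E\prod_{j}M(x^j).$$
The \textit{box} spanned by the points $x^j$, $j\in B$, is $\prod_i\{x^j_i: j\in B\}$.

\medskip
\textbf{Example 1.} Let $n=2^ab$ with $a\geq1$ and odd $b\geq3$. Put $M(x)=1/b$ if $\sum_ix_i\equiv0\pmod{2^a}$, and $M(x)=0$ otherwise. This matrix is polystochastic. The coordinates of all points of a diagonal add up to $dn(n+1)/2$, which is not divisible by $2^a$ when $d$ is odd. So $\per M=0$ for odd $d$.
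\medskip

A function on a finite product probability space has \textit{degree} at most $D$ if it is a sum of functions of $D$ coordinates each. Let $\E_i$ denote averaging over coordinate $i$, and put $\partial_ig=g-\E_ig$. We call $\|\partial_ig\|_2$ the \textit{influence} of $i$ on $g$. If $L$ has degree at most $D$, then $\sum_i\|\partial_iL\|_2^2\leq D\|L\|_2^2$.

Let $x^\delta$ be obtained from $x$ by resampling each coordinate independently with probability $\delta$. We use two standard consequences of hypercontractivity over a fixed alphabet~\cite{OD}. First, $\|L\|_4\leq C_D\|L\|_2$ for $L$ of degree at most $D$. Second, for a set $U$ of measure $p$ we have
\begin{equation}\label{sse}
\Pr(x\in U,\ x^\delta\in U)\leq p^{1+\eta},\qquad \eta=\eta(\delta)>0.
\end{equation}

A \textit{product function} has the form $\prod_iP_i(x_i)$ with $|P_i|=1$. A distribution on $\Sigma_1\times\Sigma_2$ is \textit{connected} if its support is a connected bipartite graph.

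\begin{theorem}[Global inverse theorem, \cite{BKLM}]\label{inv}
Let $\mu$ be a distribution on a finite set $\Sigma_1\times\Sigma_2\times\Sigma_3$ whose three pairwise marginals are connected. For every $\varepsilon>0$ there are $D$ and $\delta>0$ such that the following holds for all large $d$. If $g_j:\Sigma_j^d\to\mathbb{C}$ satisfy $|g_j|\leq1$ and $|\E_{\mu^{\otimes d}}\,g_1g_2g_3|\geq\varepsilon$, then $|\E\,g_1LP|\geq\delta$ for a product function $P$ and a function $L$ of degree at most $D$ with $\|L\|_2\leq1$.
\end{theorem}

Allowing $|P_i|\leq1$ gives an equivalent statement, since such a product is a convex combination of unimodular ones.

\begin{theorem}[\cite{DMR,Mos}]\label{mossel}
Let $\mu$ be a connected distribution on a finite set $\Sigma_1\times\Sigma_2$. For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all $d$. If $g_j:\Sigma_j^d\to[0,1]$, $j=1,2$, have means at least $\varepsilon$, and all influences on $g_2$ are less than $\delta$, then $\E_{\mu^{\otimes d}}\,g_1g_2\geq\delta$.
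\end{theorem}

\subsection{Sumsets and chains}

Let $G$ be a compact metrizable abelian group with a Haar measure $\nu$, not necessarily normalized. We consider subsets of positive measure up to null sets, and we put $S+S'=\{1_S*1_{S'}>0\}$. The \textit{period} of $T$ is the closed subgroup of all $a$ with $T+a=T$. We have $\nu(T+T')\geq\nu(T)$, with equality if and only if $T'$ lies in a coset of the period of $T$.

\begin{theorem}[Kneser, \cite{K}]\label{kneser}
Let $K$ be the period of $T=T_1+\cdots+T_m$, and let $\kappa=\nu(K)$. Then
$$\nu(T)\geq\kappa+\sum_j\bigl(\nu(T_j+K)-\kappa\bigr),$$
where $T_j+K$ is read as $T_j$ if $\kappa=0$.
\end{theorem}

The usual form of this theorem concerns ordinary sumsets. These coincide with ours once every set is replaced by its density points with respect to a suitable common sequence of symmetric neighbourhoods of $0$.

A sequence $T_1,\ldots,T_m$ is a \textit{chain} if the measures of its partial sums strictly increase. The period of a sum contains the period of each summand, so every subsequence of a chain is a chain. A \textit{double set} is a set $(S_1+S_2)\cup(S_3+S_4)$ with all $\nu(S_j)\geq1$.

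\begin{lemma}\label{chain}
If a chain of $m$ double sets has sum $T$, then $m\leq\nu(T)$.
\end{lemma}

\begin{proof}
We first show that a double set of measure less than $3/2$ is a coset of an open subgroup. Let $K$ be the period of $S_1+S_2$, and suppose that $S_1+S_2$ is not a coset of $K$. If $\nu(K)=0$ or $\nu(K)\geq1$, then $\nu(S_1+S_2)\geq2$. Otherwise $S_1$ meets at least two cosets of $K$, and Theorem~\ref{kneser} gives $\nu(S_1+S_2)\geq3/2$. It remains to note that the union of two different cosets of open subgroups, each of measure at least $1$, has measure at least $3/2$.

Now let $K$ be the period of $T=T_1+\cdots+T_m$, and let $\kappa=\nu(K)$. If $\kappa<1/2$, then no $T_j$ is a coset, so $\nu(T)\geq\kappa+m(3/2-\kappa)$. If $1/2\leq\kappa<1$, then each $T_j$ meets at least three cosets of $K$. Indeed, its image in $G/K$ contains the sum of two sets of size at least $2$ and has trivial period. So in this case $\nu(T)\geq\kappa+2m\kappa$. Hence for $\kappa<1$ we have
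\begin{equation}\label{smallper}
\nu(T)\geq m,\qquad\text{and}\qquad \nu(T)+\kappa\geq m+1\ \text{ if } m\geq2.
\end{equation}

For $\kappa\geq1$ we use induction on $m$, the case $m=1$ being clear. Suppose that exactly $r\geq1$ of the sets $T_j$ do not lie in a coset of $K$. By induction there are at most $\kappa$ other sets, and $\nu(T)\geq\kappa+r\kappa\geq m$.

If $r=0$, then $T$ is a coset of $K$. Let the period of $T'=T_1+\cdots+T_{m-1}$ have measure $\kappa'$. Since $\nu(T')<\nu(T)$, we have $\nu(T)\geq\nu(T')+\kappa'$. We are done by induction if $\kappa'\geq1$, and by~\eqref{smallper} if $\kappa'<1$ and $m\geq3$. Finally, let $m=2$. Two sets of measure at least $1$ in cosets of $K$ have a sum that is not a whole coset, so $\kappa\geq2$.
\end{proof}

\section{Diagonals in a limit of polystochastic matrices}\label{limit}

In this section and the next, we fix $n\geq3$ and a sequence of polystochastic matrices $M$ of order $n$ with entries at most $1/3$ and with dimensions $d\to\infty$. We assume that all of them satisfy the same one of the three conditions of Theorem~\ref{main}.

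We pass to an ultraproduct along a nonprincipal ultrafilter. Objects given by sequences are called \textit{internal}. The space $X$ of cells, the space of diagonals, and all boxes carry their Loeb probability measures. Bounded measurable functions agree almost everywhere with limits of bounded internal ones, and Fubini's theorem holds for these measures~\cite{Cu}. From now on, coordinates are internal coordinates.

Let $F:X\to[0,n/3]$ be the limit of the functions $nM$, so that $\E_iF=1$ for all $i$. Our goal is to show that
$$\Lambda=\E\prod_{j=1}^nF(x^j)>0.$$

\subsection{The group of the limit}

Call $g\in L^2(X)$ \textit{stable} if $\E|g(x)-g(x^\delta)|^2\to0$ as the real number $\delta$ tends to $0$. Equivalently, $g$ can be approximated in $L^2$ by internal functions of bounded degree. Stable functions form a closed subspace that is preserved by composition with Lipschitz maps. So this subspace is $L^2(\mathcal{A})$ for a $\sigma$-algebra $\mathcal{A}$.

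Let $\mathcal{P}$ be the group of functions on $X$ that are limits of internal product functions. For $P=\prod_iP_i$ put $v_i=1-|\E P_i|^2$. Then
$$\E\,P(x)\overline{P(x^\delta)}=\prod_i(1-\delta v_i).$$
Hence $P$ is stable if $\sum_iv_i$ is bounded, and otherwise it is orthogonal to all stable functions.

The subgroup $\mathcal{P}_0$ of stable elements of $\mathcal{P}$ is divisible. Indeed, after rotating $P_i$ so that $\E P_i\geq0$, its principal argument has mean square $O(v_i)$, and we can take principal roots. Therefore $\mathcal{P}=\mathcal{P}_0\times\mathcal{P}_1$ for some subgroup $\mathcal{P}_1$. The spaces $\gamma L^2(\mathcal{A})$, $\gamma\in\mathcal{P}_1$, are mutually orthogonal.

Put $f_\gamma=\E(F\overline{\gamma}\mid\mathcal{A})$. The elements $\gamma\in\mathcal{P}_1$ with $f_\gamma\neq0$ generate a countable group $\Gamma$. Let $G$ be its compact dual group, and define $p:X\to G$ by $\gamma(p(x))=\gamma(x)$ for $\gamma\in\Gamma$. By orthogonality, $p$ is uniformly distributed and independent of $\mathcal{A}$. So
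$$\E(F\mid\mathcal{A},p)=\rho_x(p(x)),\qquad\text{where }\ \rho_x(a)=\sum_{\gamma\in\Gamma}f_\gamma(x)\gamma(a)\in[0,n/3].$$
The function $F-1$ is orthogonal to all functions of bounded degree, so $f_1=1$. Thus $\rho_x$ is a probability density on $G$ for almost all $x$.

Let $\nu$ be the Haar measure with $\nu(G)=n/3$, and put $S(x)=\{\rho_x>0\}$. The bound on the entries gives
\begin{equation}\label{size}
\nu(S(x))\geq1.
\end{equation}

For a product function $P$, the number $\prod_jP(x^j)=\prod_i\prod_wP_i(w)$ does not depend on the diagonal. Hence $\sum_jp(x^j)$ is the same element $s\in G$ for all diagonals.

\begin{prop}\label{count}
With convolution taken in the Haar probability measure,
$$\Lambda=\E\,(\rho_{x^1}*\cdots*\rho_{x^n})(s).$$
\end{prop}

\begin{proof}
Let $\pi$ be a random permutation. Since $n\geq3$, the triple formed by $\pi(1)$, $\pi(2)$, and $(\pi(3),\ldots,\pi(n))$ has connected pairwise marginals. The bounded function $F(x)-\rho_x(p(x))$ is orthogonal to every product of a stable function and an element of $\mathcal{P}$. By Theorem~\ref{inv}, we can replace the factors $F(x^j)$ in $\Lambda$ by $\rho_{x^j}(p(x^j))$ one at a time.

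Let $g_1,\ldots,g_n$ be bounded stable functions, and let $\gamma_1,\ldots,\gamma_n\in\Gamma$ be not all equal, say $\gamma=\gamma_1\overline{\gamma_2}\neq1$. We claim that $\E\prod_j\gamma_j(x^j)g_j(x^j)=0$. The space of diagonals is a product space over the alphabet of permutations. On it, $\prod_jg_j(x^j)$ is stable and $\prod_j\gamma_j(x^j)$ is a product function, so it suffices to show that the latter is not stable.

Suppose that it is stable. Dividing it by its image under the exchange of $x^1$ and $x^2$, we see that $\gamma(x^1)\overline{\gamma(x^2)}$ is stable. For $\gamma=\prod_iP_i$, the $i$-th factor of this function has mean $(n|\E P_i|^2-1)/(n-1)$, whose modulus is at most $\max(|\E P_i|^2,1/2)$. So $\gamma$ is stable too, a contradiction.

If all $\gamma_j$ equal $\gamma$, then $\prod_j\gamma(x^j)=\gamma(s)$. This proves the formula when only finitely many $f_\gamma$ are nonzero. In general, we convolve $\rho_x$ with an approximate identity consisting of nonnegative trigonometric polynomials. This keeps the bound $n/3$ and gives convergence in $L^1$, so both sides pass to the limit.
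\end{proof}

\subsection{Finite quotients and line sums}

Let $J$ be the set of coordinates that have positive influence on some $f_\gamma$. For $\varepsilon>0$, a stable function has only finitely many influences greater than $\varepsilon$, so $J$ is at most countable. Write it as the union of finite sets $J_1\subseteq J_2\subseteq\cdots$.

Let $H$ be an open subgroup of $G$, and put $A=G/H$. The \textit{values} of a cell $x$ are the cosets in $A$ that meet $S(x)$ in a set of positive measure.

\begin{lemma}\label{lines}
Assume that the cells with exactly one value have positive measure. Then there are $s_i\in A$, $i\in J$, such that the following hold.
\begin{enumerate}
\item For $i\in J$, on almost every line of direction $i$ one can choose a value of each cell so that the chosen values add up to $s_i$.
\item For all large $m$ we have $\sum_{i\in J_m}s_i=s+H$.
\end{enumerate}
Moreover, $|A|$ divides $n$.
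\end{lemma}

\begin{proof}
We identify the characters of $A$ with elements of $\Gamma$. For each of them, $|f_\gamma|=1$ on the cells with one value, so $f_\gamma\neq0$.

Let such a character $\gamma$ have order $q$. Write it as a constant times $\prod_iP_i$ with $P_i(1)=1$. Since $\gamma^q=1$ on all of $X$, the arguments of all $P_i(w)^q$ are infinitesimal. Every internal sum of them, with one term for each of some set of coordinates, is infinitely close to $2\pi\mathbb{Z}$. Adding the terms one at a time, we see that such a sum is infinitesimal. So we can round all $P_i$ to $q$-th roots of unity without changing $\gamma$. Applying this to a basis of the character group of $A$, we get an internal family of maps $\varphi_i:\I_n\to A$ with
$$p(x)+H=\sum_i\varphi_i(x_i),\qquad s+H=\sum_i\sum_w\varphi_i(w).$$

The operator $\E_i$ preserves $\gamma L^2(\mathcal{A})$, so it commutes with the projection onto this space. As $\E_iF=1$, we have
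\begin{equation}\label{top}
\E_i(\gamma f_\gamma)=0\qquad\text{for }\gamma\neq1.
\end{equation}
For $i\notin J$ it follows that $\sum_w\gamma(\varphi_i(w))=0$ for all nontrivial characters of $A$. In other words, $\varphi_i$ takes each value $n/|A|$ times. Such coordinates exist, because there are uncountably many coordinates, so $|A|$ divides $n$. The set of $i$ for which $\varphi_i$ is not equidistributed is internal and at most countable, hence finite.

Put $\sigma=\frac{n}{|A|}\sum_{a\in A}a$, so that $2\sigma=0$. We check that $d\sigma=0$. This is clear if $d$ is even or $n$ is odd. If $n$ is a power of $2$, then $n/|A|$ is even, since $|A|\leq n/3$ by~\eqref{size}. Under the third condition of Theorem~\ref{main}, the exchange of $2j-1$ and $2j$ in coordinate $i$ preserves $F$, and therefore each $\gamma f_\gamma$. Then $\varphi_i(2j-1)=\varphi_i(2j)$ for $i\notin J$, and again $n/|A|$ is even.

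Put $s_i=\sigma+\sum_w\varphi_i(w)$. The second statement follows from $2\sigma=d\sigma=0$. For the first, let $x(1),\ldots,x(n)$ be a line of direction $i$, and let $N(w,a)$ be the mass of $\rho_{x(w)}$ on the coset $a+\varphi_i(w)$. The matrix $N$ has row sums $1$, and by~\eqref{top} it almost surely has column sums $n/|A|$. By integrality of the transportation polytope, its support contains an integer matrix with the same sums. This matrix selects values $a_w$ for which $a_w-\varphi_i(w)$ is equidistributed, so $\sum_wa_w=s_i$.
\end{proof}

\subsection{Rigid boxes}

Let $x,y$ be disjoint cells and let $I$ be an internal set of coordinates. The \textit{switch} on $I$ exchanges the entries of $x$ and $y$ in these coordinates, giving cells $x',y'$. The \textit{set of the switch} is the double set
$$(S(x)+S(y))\cup(S(x')+S(y')).$$
A \textit{rearrangement} of a diagonal is a finite sequence of switches between its points. Every fixed rearrangement preserves the measure on diagonals.

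Given an open subgroup $H$, call a box $R$ \textit{$H$-rigid} if for every $I$ and almost all disjoint $x,y\in R$ the set of the switch lies in a coset of $H$. It is enough to require this for almost all $I$, because the switch on any fixed $I$ is the composition of the switches on the uniformly random sets $I'$ and $I\triangle I'$.

The next proposition says that in a rigid box the value of a cell is determined by the coordinates from $J$. It remains the same even if the other coordinates are moved outside the box.

\begin{prop}\label{rigid}
Let $R$ be the box spanned by $r\geq3$ specified points of a random diagonal, let $c$ be one of these points, and let $j\in\I_n$. Let the cell $c^{m,j}$ agree with $c$ on $J_m$ and with $x^j$ elsewhere. Then the probability that $R$ is $H$-rigid and that $c^{m,j}$ and $c$ have different sets of values tends to $0$ as $m\to\infty$.
\end{prop}

\begin{proof}
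Let $u(x)$ be the set of values of $x$. This function is $\mathcal{A}$-measurable and has finite range. By its influences we mean those of the indicators of its level sets. They vanish outside $J$.

\textit{Step 1. Influences after conditioning.} Let $g$ be one of these indicators. For $\eta>0$, truncate an internal representative of $g$ to a function $L$ of bounded degree with $\|g-L\|_2<\eta$. For every $\varepsilon>0$, the coordinates with $\|\partial_iL\|_2>\varepsilon$ form a finite subset of $J$. By hypercontractivity, $\sum_{i\notin J_m}\|\partial_iL\|_4^4\to0$ as $m\to\infty$.

Now condition the uniform cell $c$ either on $R$ or on its coordinates in $J_m$. The influence of $i\notin J_m$ on the restricted function $g$ is at most the sum of the conditional $L^2$-norms of $g-L$ and $\partial_iL$. The maximum over $i\notin J_m$ of the second norm has fourth moment at most $\sum_{i\notin J_m}\|\partial_iL\|_4^4$. Since $\eta$ is arbitrary, in both cases the largest conditional influence outside $J_m$ tends to $0$ in probability. In particular, for almost all $R$ the restriction $u|_R$ has no positive influences outside $J$. It is also stable for almost all $R$, as its mean noise sensitivity tends to $0$.

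\textit{Step 2. For almost all rigid $R$, the function $u|_R$ depends on finitely many coordinates from $J$.} On a rigid box almost every cell has a single value, so we regard $u|_R$ as a function to $A$. Split the coordinates into an internal set $I$ and its complement. Rigidity gives
$$u(\xi,z)-u(\xi',z)=u(\xi,z')-u(\xi',z')$$
for almost all disjoint $\xi,\xi'$ and disjoint $z,z'$. The normalized nontrivial eigenvalues of the disjointness graph of a box of side $r\geq3$ have modulus at most $1/2$. So a function that agrees on almost all disjoint pairs is almost everywhere constant. Using this for $z$ and then for $\xi$, we obtain the same identity for almost all independent $\xi,\xi',z,z'$. Hence for every finite internal partition of the coordinates into blocks, $u|_R$ is almost everywhere a sum $\sum_bu_b$ of functions of the separate blocks.

In particular, every positive influence on $u|_R$ is at least a constant depending on $r$. By stability there are finitely many such coordinates, and they lie in $J$. Subtracting their summands, we get a stable function $u'$ with all influences zero. Suppose that $u'$ differs from its most likely value with probability $\beta>0$.

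Fix $\delta>0$. Approximating $u'$ by functions of bounded degree, we can partition the coordinates into finitely many blocks so that resampling any one block changes $u'$ with arbitrarily small probability. Write $u'=\sum_bu_b$, and let $p_b$ be the probability that $u_b$ differs from its most likely value. Then $\sum_bp_b\geq\beta$, and all $p_b$ are as small as we wish. By~\eqref{sse}, we may assume that passing from $x$ to $x^\delta$ changes $u_b$ with probability between $p_b$ and $2p_b$.

Take a family of blocks with $\beta/8\leq\sum p_b\leq\beta/4$. With probability at least $1/2$ none of its summands changes, and with probability at least $\beta/16$ exactly one does. The other blocks are independent of these, so $u'$ changes with probability at least $\beta/16$. This holds for every $\delta$, which contradicts stability. So $u'$ is constant.

\textit{Step 3. Leaving the box.} Fix $m_0$, a tuple $y$ indexed by $J_{m_0}$, and $a\in A$. Let $\phi(R)$ indicate that $R$ has cells extending $y$ and that $u=\{a\}$ on almost all of them. Let $\psi(x)$ indicate that $x$ extends $y$ and $u(x)\neq\{a\}$. Then $\E\,\phi(R)\psi(c)=0$.

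For $m\geq m_0$, let $\phi_m$ and $\psi_m$ be the conditional means of $\phi(R)$ and $\psi(c)$ given the coordinates of $R$ and $c$ in $J_m$. In each other coordinate we see a random $r$-subset of $\I_n$ and a random element of it, which is a connected distribution. By Theorem~\ref{mossel} and Step~1, $\phi_m\psi_m\to0$ in probability. Hence $\E\,\phi(R)\psi_m=\E\,\phi_m\psi_m\to0$.

The cell $c^{m,j}$ is uniform, and $\psi_m$ is also the conditional mean of $\psi(c^{m,j})$ given its coordinates in $J_m$. So for every $\varepsilon>0$,
$$\E\,\phi(R)\psi(c^{m,j})\leq\varepsilon+\Pr(\phi(R)=1,\ \psi_m>\varepsilon),$$
and the left side tends to $0$. By Step~2, the countably many events ``$\phi(R)=1$ and $c$ extends $y$'' cover almost all of the event that $R$ is rigid.
\end{proof}

\section{Diagonals with a prescribed sum}\label{sums}

Let $B$ be a set of points of a diagonal. We say that $B$ \textit{fills} an open subgroup $H$ by means of a given finite set of rearrangements of $B$ if the sets $\sum_{x\in B'}S(x)$, where $B'$ runs over the results of these rearrangements, cover a coset of $H$.

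We first find a subgroup that can be filled inside a large rigid box. Let $R^b$ be the box spanned by $x^{b+1},\ldots,x^n$.

\begin{prop}\label{levels}
There are open subgroups $G=H_0>H_1>\cdots>H_\ell$ with measures $h_l=\nu(H_l)\geq1$, even numbers $0=b_0<\cdots<b_\ell$, and events $E_0\supseteq\cdots\supseteq E_\ell$ of positive probability such that $E_l$ is determined by the first $b_l$ points and the following hold.
\begin{enumerate}
\item On $E_l$, the box $R^{b_l}$ is $H_l$-rigid.
\item For $l<\ell$, the points with numbers $b_l+1,\ldots,b_{l+1}$ form at most $h_l-h_{l+1}$ consecutive pairs, called the pairs of level $l$. On $E_{l+1}$, the sets of certain fixed switches of these pairs form a chain.
\item Call $l$ fillable if, with positive probability on $E_l$, some fixed set of at most $2h_l$ points with numbers greater than $b_l$ fills $H_l$ by means of some fixed rearrangements. Then $\ell$ is fillable and no $l<\ell$ is.
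\end{enumerate}
\end{prop}

\begin{proof}
Start with the whole space $E_0$ and $h_0=n/3$. Given the objects with index $l$, stop if $l$ is fillable. Note that $b_l\leq2(h_0-h_l)$.

Otherwise, consider fixed switches of consecutive pairs of points following $x^{b_l}$. Take a longest sequence of them whose sets form a chain with positive probability on $E_l$, and restrict to the event that they do. Let $m$ be the length of this chain and $T$ its sum. By rigidity, $T$ lies in a coset of $H_l$, so $m\leq\nu(T)\leq h_l$ by Lemma~\ref{chain}. Since $l$ is not fillable, almost surely $T$ is not the whole coset. Thus $m<h_l$, and more than $n/3\geq1$ points are left.

By maximality, the set of every fixed switch of the next two points almost surely lies in a coset of the period of $T$. By~\eqref{size}, this period has measure at least $1$, so it is open. There are only countably many open subgroups. Hence the period equals a fixed subgroup $H_{l+1}<H_l$ on an event $E_{l+1}$ of positive probability. Put $b_{l+1}=b_l+2m$. Given the first $b_{l+1}$ points, the next two form a uniformly random disjoint pair in $R^{b_{l+1}}$, so this box is almost surely $H_{l+1}$-rigid on $E_{l+1}$. Also $m\leq\nu(T)\leq h_l-h_{l+1}$. The process ends because $1\leq h_{l+1}\leq h_l/2$.
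\end{proof}

The first $b_\ell$ points may contribute a wrong sum modulo $H_\ell$. We now take them apart and rebuild the diagonal.

\begin{prop}\label{positive}
We have $\Lambda>0$.
\end{prop}

\begin{proof}
Suppose that $\Lambda=0$. By Proposition~\ref{count}, for almost all diagonals
\begin{equation}\label{zero}
(\rho_{x^1}*\cdots*\rho_{x^n})(s)=0.
\end{equation}
Put $H=H_\ell$, $h=h_\ell$, and $A=G/H$, so that $|A|=h_0/h$. Call the points with numbers greater than $b_\ell$ \textit{core points}. There are at least $h_0+2h\geq3$ of them. With positive probability on $E_\ell$, a set $B$ of at most $2h$ core points fills $H$. If $h=1$, then by~\eqref{size} one core point already fills $H$, and we take $|B|=1$. In either case,
\begin{equation}\label{slack}
(h_0-|A|)+(2h-|B|)>0.
\end{equation}

\textit{Step 1. A finite array.} Take $m$ so large that the second statement of Lemma~\ref{lines} holds. By Proposition~\ref{rigid}, we may also assume that with positive probability on the above event, $c^{m,j}$ has the same single value as $c$ for all core points $c$ and all $j$.

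Merge all coordinates outside $J_m$ into a single direction. A diagonal now spans a finite array with $|J_m|+1$ directions. In each direction there are $n$ \textit{elements}, namely the corresponding parts of $x^1,\ldots,x^n$. We use only the countably many rearrangements generated by those of this array and those fixed in Proposition~\ref{levels}. So we can fix a diagonal in our event such that all the almost sure statements above hold after each of these rearrangements. In particular, for $l<\ell$ they never produce a set of at most $2h_l$ points of $R^{b_l}$ that fills $H_l$.

For a cell $z$ and an element $w$, let $z[w]$ be the result of substituting $w$ into $z$ in the direction of $w$. Each cell made of core elements has one value, and switches between such cells preserve the sum of values. The disjointness graph of a box of side at least $3$ is connected. So for core elements $w,w'$ of the same direction, the difference between the values of $z[w]$ and $z[w']$ does not depend on the core cell $z$. Thus the value of a core cell is a sum of weights of its elements.

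Give the other elements weight $0$. Subtract from all values of each cell the sum of the weights of its elements, and subtract the total weight of all elements from $s+H$, obtaining $s'\in A$. All core cells now have value $0$.

For a core point $c$, choose values on the lines through $c$ in the directions from $J_m$ as in Lemma~\ref{lines}. The line through $c$ in the merged direction originally had a constant value, so its sum was $0$, because $nA=0$. For the same reason, the subtraction lowered each line sum by exactly the total weight of its direction. We therefore have values $\delta_c(w)$ of the cells $c[w]$ such that
\begin{equation}\label{star}
\sum_w\delta_c(w)=s',\qquad \delta_c(w)=0\ \text{ for core elements } w,
\end{equation}
where the sum is over the elements of all directions.

It suffices to find a diagonal of the array that contains $B$ and has values adding up to $s'$. Indeed, by rigidity the coset covered by the rearrangements of $B$ is the sum of the original values of its points. The convolution of the densities of the other points then has positive mass on $s$ minus this coset. So one of the rearrangements of $B$ violates~\eqref{zero}.

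\textit{Step 2. The procedure.} We keep the elements outside $B$ divided into four parts.
\begin{itemize}
\item A set $Y$ of core points. Initially it consists of $|A|-1$ core points outside $B$.
\item A list of \textit{gadgets}, initially empty. The $j$-th gadget is a subarray with equal sides, together with a set $V_j\subseteq A$ of sums of values on its diagonals. We put $W=\sum_jV_j$, so that initially $W=\{0\}$. Let $K$ be the period of $W$.
\item A subarray $Z$, possibly with unequal sides, whose elements have weights $g(w)\in A$. Initially it consists of the remaining core elements, with weights $0$. For a cell $z$ of $Z$, let $g(z)$ be the sum of the weights of its elements.
\item The \textit{pending} elements. Initially these are the elements of the first $b_\ell$ points.
\end{itemize}
We maintain the following properties, which hold at the start.
\begin{enumerate}
\item[(a)] Every cell $z$ of $Z$ has a value in $g(z)+K$.
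\item[(b)] For $c\in Y$ and each element $w$ of $Z$, we have $\delta_c(w)\in g(w)+K$.
\item[(c)] For $c\in Y$, the sum of $\delta_c(w)$ over the elements of all gadgets lies in $W$.
\item[(d)] At most $|W|-1$ points have been removed from $Y$.
\end{enumerate}

If at some moment $W=A$, then we are done. Indeed, we complete $B$ and the gadgets by arbitrary cells and use the gadgets to correct the sum. So assume that $W\neq A$ throughout. Then $Y\neq\emptyset$ by~(d). In Step~3 we show that $Z$ has a cell whenever the following move is made.

Take a pending element $e$, say of direction $i$. For each cell $z$ of $Z$, choose a value of $z[e]$ and write it as $g(z)-g(z_i)+\beta(z)$. If all the $\beta(z)$ and all the $\delta_c(e)$, $c\in Y$, are congruent modulo $K$, then we move $e$ to $Z$ and take any of them as its weight. This preserves (a)--(d).

Otherwise there are a cell $z$ of $Z$ and a point $c\in Y$ with $\beta(z)\not\equiv\delta_c(e)\pmod K$. We remove the elements of $z$ from $Z$ and the point $c$ from $Y$. The new gadget consists of the elements of $z$ and $c[e]$, and the element $c_i$ becomes pending in place of $e$. By (a) and~(b), the diagonals
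$$\{z[e],\,c[z_i]\}\qquad\text{and}\qquad\{z,\,c[e]\}$$
of the gadget have sums congruent modulo $K$ to $g(z)+\beta(z)$ and $g(z)+\delta_c(e)$, respectively. Let $V$ consist of these two sums, so that $|W+V|>|W|$.

Next we enlarge the gadget. As long as some $c'\in Y$ satisfies
$$W+g(z)+\delta_{c'}(e)\not\subseteq W+V,$$
we move $c'$ from $Y$ to the gadget. The old sums remain available, since $c'$ has value $0$. The cells $z$, $c'[e]$, $c[c'_i]$, together with the points added earlier, form a diagonal of the gadget. It has a sum congruent to $g(z)+\delta_{c'}(e)$, because $c[c'_i]$ is a core cell. We add this sum to $V$, which enlarges $W+V$.

When no such $c'$ is left, we append the gadget to the list and replace $W$ by $W+V$. The period can only grow, so (a) and~(b) persist. Each point removed from $Y$ has enlarged the sumset, which gives~(d). For a remaining $c'\in Y$, the sum of $\delta_{c'}(w)$ over the new gadget is congruent to $g(z)+\delta_{c'}(e)$ modulo the old period. So the stopping rule gives~(c).

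We treat the pairs of Proposition~\ref{levels} one at a time, from the last to the first. We \textit{open} the next pair only when all elements of the current pair, and all elements that have become pending in their place, have been treated. Each move either reduces the number of pending elements or enlarges $W$, so the procedure ends.

At the end $Z$ has equal sides. Choose any diagonal of $Z$, with values as in~(a), and let $\zeta$ be their sum. Take $c\in Y$. By \eqref{star}, (b), and~(c), we have $s'-\zeta\in W+K=W$. Choose diagonals of the gadgets with total sum $s'-\zeta$. Together with $B$, $Y$, and the diagonal of $Z$, they form the required diagonal.

\textit{Step 3. The subarray $Z$ always has a cell.} Consider a moment just before a move. Let the current pair have level $l$, let $r$ pairs of level $l$ be still unopened, and let $t$ gadgets exist. We claim that
\begin{equation}\label{joint}
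t+r\leq h_l-h.
\end{equation}

Regard $W$ and the $V_j$ as unions of cosets of $H$. Let $U$ be the sum of $W$ and the sets of the switches of the $r$ unopened pairs. These pairs, the gadgets, and $B$ all lie in $R^{b_l}$, so $U$ lies in a coset of $H_l$.

Suppose that $U$ is the whole coset. By~(d), the gadgets have at most $2(|W|-1)$ points in total. Add the sets of the $r$ switches to $W$ one at a time, keeping only the pairs that enlarge the sum. Then $B$, the gadgets, and the kept pairs fill $H_l$, using at most
$$2h+2(h_l/h-1)\leq2h_l$$
points. This is impossible, since $l<\ell$.

So the period $K'\supseteq H$ of $U$ has index $q\geq2$ in $H_l$. Put $\kappa=\nu(K')$, so that $h_l=q\kappa$. By Theorem~\ref{kneser}, at most $q-2$ of the $t+r$ summands of $U$ do not lie in a coset of $K'$. By Lemma~\ref{chain}, at most $\kappa$ of the sets of switches do. The sets $V_j$ also form a chain and have at least two elements each, so at most $\kappa/h-1$ of them lie in cosets of $K'$. Since $\kappa\geq h\geq1$, we get
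$$t+r\leq(q-2)+\kappa+(\kappa/h-1)\leq(q-2)\kappa+\kappa+(\kappa-h)=h_l-h,$$
which proves~\eqref{joint}.

It follows that $t+2r\leq2(h_l-h)-1$. For $t\geq1$ this is a consequence of~\eqref{joint}. For $t=0$ it holds because level $l$ has at most $h_l-h$ pairs and one of them is open.

Finally, we count the elements of any one direction. The gadgets and $Y$ hold $|A|-1+t$ of them. At most $2$ pending elements come from the current pair, and at most $2(h_0-h_l+r)$ come from unopened pairs. As $n=3h_0$, the number left for $Z$ is at least
\begin{multline*}
3h_0-|B|-(|A|-1+t)-2-2(h_0-h_l+r)\\
=(h_0-|A|)+(2h-|B|)+\bigl(2(h_l-h)-1-t-2r\bigr).
\end{multline*}
This is positive by~\eqref{slack}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the theorem fails for some $n$. Then there is a sequence of matrices as in the theorem, all satisfying the same one of the three conditions, with $d\to\infty$ and $\per M/n!^{\,d-1}\to0$. Its limit has $\Lambda=0$, contrary to Proposition~\ref{positive}.
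\end{proof}

\begin{proof}[Proof of Theorem~\ref{plex}]
Identify the hypercube with its graph $Q\subseteq\I_n^{d+1}$, and let $k\geq3$ be admissible. Define a matrix $M$ of order $kn$ and dimension $d+1$ by
$$M(x)=1/k\quad\text{if }(\lceil x_1/k\rceil,\ldots,\lceil x_{d+1}/k\rceil)\in Q,$$
and $M(x)=0$ otherwise. It is polystochastic. It satisfies the first condition of Theorem~\ref{main} if $k$ is odd, and the third if $k$ is even. So for large $d$, a random diagonal of $M$ projects into $Q$ with probability at least a constant $2c>0$.

The probability that two of its points have the same projection tends to $0$ as $d\to\infty$. Hence the projection is a $k$-plex with probability at least $c$. There are $(kn)!^{\,d}$ diagonals, and each $k$-plex is the projection of $k!^{\,n(d+1)}$ of them. This proves the second statement.

For the first statement, note that every admissible $k\geq3$ is a sum of admissible numbers from $\{3,4,5,6\}$. Take $c$ and $d_0$ that serve these four numbers, and choose disjoint plexes one after another. At each stage at most $kn\leq\varepsilon n^d$ cells of $Q$ have been used. The projection of a random diagonal consists of at most $6n$ uniformly distributed cells of $\I_n^{d+1}$, so it meets the used cells with probability at most $6\varepsilon$. It remains to take $\varepsilon<c/6$.
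\end{proof}

\begin{proof}[Proof of Theorem~\ref{coarse}]
Put $M(x,a)=1/|C|$ if $Q(x)$ and $a$ belong to the same class $C$, and $M(x,a)=0$ otherwise. This is a polystochastic matrix of dimension $d+1$ with entries at most $1/3$. A positive diagonal of $M$ gives the first statement.

For the second, apply the first statement to the partition into cosets of the commutator subgroup $G'$. Let $U$ be the $n$-tuple of values of $f$ on the resulting diagonal. Let $u$ and $g$ be the images in $G/G'$ of the product of the entries of $U$ and of the product of all elements of $G$. Multiplying the symbols on the diagonal, we get $ug^m=g$.

By the description of diagonals in iterated groups in~\cite{T21}, for all large $m$ this equality is sufficient for the existence of permutations $W_1,\ldots,W_m$ of $G$ such that the entrywise product $UW_1\cdots W_m$ is a permutation. Using them as the last $m$ coordinates, we obtain a transversal.
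\end{proof}

\section{Concluding remarks}

The constant $1/3$ comes from the count of points in Section~\ref{sums}. Each enlargement of a sumset uses up to two points, and one more point for each possible enlargement is reserved in $Y$. Improving the constant to $1/2$ would give Rodney's conjecture on $2$-plexes for all orders in large dimension.

Removing the bound on the entries requires a sharp zero-sum theorem. If $f$ is a multiary quasigroup on $\mathbb{Z}_n$ with $n$ odd, then a transversal of $f(x)+y_1+\cdots+y_m$ projects to a diagonal of $f$ with sum $0$. So Conjecture~\ref{conW}, even for large dimensions alone, implies that every latin hypercube over $\mathbb{Z}_n$ has a zero-sum diagonal for odd $n$. For squares, a constant diagonal works. We do not know a proof for all odd $n$ already in dimension $3$.

It would also be interesting to find explicit values of $d_0$, and to decide whether $d_0$ can be chosen independently of the order.

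\end{document}
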